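\documentclass[reprint,aps,prd,amssymb,amsmath,nofootinbib,onecolumn]{revtex4-2}
\usepackage{mathtools}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks
\newcommand{\vect}[1]{\boldsymbol{#1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Hm}{H_{\rm mode}}
\newcommand{\Sm}{S_{\rm mode}}

\begin{document}

\title{Dynamical tides in coalescing binary neutron stars:\\
Tidal spin and finite-frequency radiation at 2.5 post-Newtonian order}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Late in the inspiral of a neutron star binary, the tidal response depends on the driving frequency, and the tide stores energy and angular momentum (the tidal spin).
The gravitational radiation from such a tide has been known to first post-Newtonian (1PN) order. We extend it to 2.5PN order.
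We show that the equilibrium tide enters every observable of a circular binary through four numbers: its energy, its spin, and the amplitudes of its static and rotating quadrupoles.
The dependence on the first three is fixed by known results for spinning bodies, and the dependence on the fourth then follows from the adiabatic tide.
This gives a closed formula that holds for any frequency dependence of the response and extends to nonlinear responses.
We evaluate it for the energy flux and the $(2,2)$ mode amplitude at arbitrary mass ratio, and we give the ingredients for the other modes that contribute to the flux.
The phase terms due to the dynamical and quadratic Love numbers are thereby carried from 8PN to 10.5PN order.
We also separate the 2PN effective-one-body couplings of the static and rotating tides.
The results are complete at linear order in the tidal quadrupole for stars without background spin, outside the window of resonance crossing.
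\end{abstract}

\maketitle

\section{Introduction}

Gravitational waves (GWs) from a coalescing binary carry information on neutron star (NS) matter through the tide raised on each star~\cite{Flanagan:08}. In the adiabatic limit the quadrupolar response is a single deformability $\lambda$. The flux and GW modes are then known to 2.5 post-Newtonian (PN) orders beyond the leading tidal term~\cite{Vines:11,Henry:20,Mandal:24,Dones:24}.

The adiabatic limit fails as the driving frequency approaches that of the f-mode~\cite{Lai:94}. Finite-frequency (FF) effects entered effective-one-body (EOB) models through an effective Love number~\cite{Hinderer:16,Steinhoff:16,Steinhoff:21}. Yu and Lau~\cite{Yu:25} improved on this by evolving the angular momentum of the tide, which they call the tidal spin, and by deriving the FF corrections to the GW modes at 1PN order from the multipole moments of~\cite{Vines:13}.

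The radiation is the least developed part of this description. The Hamiltonian is known to 3PN order~\cite{Mandal:23a,Mandal:23b}, and the relativistic response of the star has received much recent attention~\cite{Hegade:26,Saketh:26,Gao:26}. To our knowledge, however, the 1PN modes of~\cite{Yu:25} remain the most accurate FF radiation at generic mass ratio. The \texttt{SEOBNRv5THM} model~\cite{Haberland:25} uses 2.5PN adiabatic modes and leaves out their FF enhancement. Recent frequency-domain waveforms include the dynamical and quadratic Love numbers at leading order only~\cite{Apostolidis:26,Pani:25,Valletta:26}.

In this work we bring the FF radiation to the accuracy of the adiabatic one. Our main result is that the tidal correction to any gauge-invariant quantity $O$ of a circular binary is
\begin{equation}
\delta O=\frac{\lambda x^5}{X_1M^5}\left[\cB+\kappa(\sigma)\,(\cA-\cB)+\sigma\frac{d\kappa}{d\sigma}\,\cC\right].
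\label{eq:main}
\end{equation}
Here $\kappa$ is the FF amplification of the rotating tide, and $\sigma$ is the rate at which the tidal field rotates in the star's local inertial frame. The functions $\cA$, $\cB$, and $\cC$ do not depend on the structure of the star. The first is the known adiabatic result, and we compute the other two.

Two of our ingredients come from earlier work. The energy and spin of a mode couple to gravity as corrections to the mass and spin of the star~\cite{Steinhoff:16,Gupta:21,Yu:25}, and the redshift and frame dragging follow from the first law of binary mechanics~\cite{LeTiec:12,Blanchet:13}. The step we add is to subtract the static part of the tide from the adiabatic result, using the known radiation of a spin-induced quadrupole~\cite{Cho:22}. What remains is the rotating part, which is the one that resonates. No new 2PN solution of the field equations is needed.

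We set $G=c=1$. The deformed star has mass $M_1$, and we write $M=M_1+M_2$, $X_A=M_A/M$, $\eta=X_1X_2$, $D=X_2-X_1$, and $x=(M\omega)^{2/3}$, where $\omega$ is the orbital frequency. In long polynomials $X\equiv X_1$. The companion's tide is added by exchanging the labels, with a change of sign for odd-$m$ modes. PN orders are relative to the leading tidal term, except in the GW phase, where we use the customary absolute orders. As in~\cite{Yu:25}, the equilibrium tide is the part that stays in phase with the orbit, with all its FF corrections. The background spins vanish unless stated otherwise.

Section~\ref{sec:cons} treats the conservative dynamics. In Sec.~\ref{sec:rad} we derive Eq.~(\ref{eq:main}) and evaluate it for the flux and the modes. Section~\ref{sec:results} gives the phase, independent checks, and the range of validity, and Sec.~\ref{sec:concl} concludes. The published results that we use are stated in Appx.~\ref{appx:input}.

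\section{Conservative dynamics}
\label{sec:cons}

\subsection{Action in the frame corotating with the orbit}
\label{sec:action}

We describe the star by a worldline with proper time $\tau$ and internal canonical variables $(q_a,p_a)$, referred to an orthonormal triad orthogonal to the four-velocity. The action is that of~\cite{Steinhoff:16}, written for general internal dynamics,
\begin{equation}
\mathcal{S}_1=\int d\tau\left[\sum_a p_a\frac{dq_a}{d\tau}+\varpi_i\Sm^i-M_1-\Hm-\frac12Q^{ij}\cE_{ij}\right].
\label{eq:action}
\end{equation}
Here $\cE_{ij}$ is the regularized electric tidal tensor, and $\varpi_i$ is the angular velocity of the triad relative to Fermi--Walker transport. The tidal spin $\Sm^i(q,p)$ generates rotations of the internal variables, so the choice of triad is immaterial. The energy $\Hm(q,p)$ and the quadrupole $Q^{ij}(q,p)$ may involve any number of modes and may be nonlinear.

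The orbit and the radiation will be linearized in $\Hm$, $\Sm^i$, and $Q^{ij}$. At this order, other stellar multipoles contribute additively with their own Love numbers, and we do not consider them.

The stress-energy tensor and the equation of the worldline follow from varying Eq.~(\ref{eq:action}) with $(q_a,p_a)$ held fixed as functions of the worldline parameter. The term $\int p_a\,dq_a$ contains neither the metric nor the worldline, so it drops out. The variation of the triad is defined up to a rotation, which has no effect when the internal equations hold. The gravitational field and the orbit therefore depend on the interior \emph{only through the values of $\Hm$, $\Sm^i$, and $Q^{ij}$ along the worldline}. Two stars with the same values have the same orbit and radiation, whatever dynamics produces those values.

For a circular orbit we choose the corotating triad $(\vect n,\vect t,\vect\ell)$ along the radial, tangential, and normal directions. The conservative solution is symmetric under reflection in the orbital plane and under $(t,\phi)\to(-t,-\phi)$. Hence $\vect\varpi=\sigma\vect\ell$, and $\cE_{ij}$ is constant and diagonal,
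\begin{equation}
\cE_{ij}=-X_2\omega^2\left(e_0T^{(0)}_{ij}+e_2T^{(2)}_{ij}\right),\qquad
T^{(0)}_{ij}=\frac{\delta_{ij}-3\ell_i\ell_j}{2},\qquad
T^{(2)}_{ij}=\frac{3(n_in_j-t_it_j)}{2}.
\label{eq:Eij}
\end{equation}
The two tensors are orthogonal, with squared norms $3/2$ and $9/2$. In the Newtonian limit, $e_0=e_2=1$ and $\sigma=\omega$.

The equilibrium tide is the solution that is stationary in this triad and shares these symmetries. It has
\begin{equation}
\Sm^i=\Sm\ell^i,\qquad Q_{ij}=Q_0T^{(0)}_{ij}+Q_2T^{(2)}_{ij}.
\end{equation}
As a gravitational source, it is thus specified by the four constants $(\Hm,\Sm,Q_0,Q_2)$.

\subsection{Tidal spin and free energy}
\label{sec:free}

The internal variables evolve with the Hamiltonian
\begin{equation}
W=\Hm-\sigma\Sm+\frac12Q^{ij}\cE_{ij}
=\Hm-\sigma\Sm-\frac34X_2\omega^2(e_0Q_0+3e_2Q_2),
\label{eq:W}
\end{equation}
and the equilibrium tide is a stationary point of $W$. We regard the stationary value as a function of $(\sigma,e_0,e_2)$. By stationarity, only the explicit dependence contributes to its derivatives, so
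\begin{align}
&\Sm=-\frac{\partial W}{\partial\sigma},\qquad
Q_0=-\frac{4}{3X_2\omega^2}\frac{\partial W}{\partial e_0},\qquad
Q_2=-\frac{4}{9X_2\omega^2}\frac{\partial W}{\partial e_2},\nonumber\\
&\Hm=W-\sigma\frac{\partial W}{\partial\sigma}-e_0\frac{\partial W}{\partial e_0}-e_2\frac{\partial W}{\partial e_2}.
\label{eq:legendre}
\end{align}

For a linear response $W$ is quadratic in the tidal field, and axisymmetry forbids a term $e_0e_2$. The $m=0$ modes carry no spin, so their response is independent of $\sigma$. We can therefore write
\begin{equation}
W=-\frac38\lambda X_2^2\omega^4\left[e_0^2+3\kappa(\sigma)e_2^2\right],
\label{eq:Wlin}
\end{equation}
which defines $\kappa$. A single f-mode of frequency $\omega_f$ gives $\kappa=\omega_f^2/(\omega_f^2-4\sigma^2)$, but we keep $\kappa$ arbitrary. With $\kappa'=d\kappa/d\sigma$, Eq.~(\ref{eq:legendre}) yields
\begin{align}
Q_0&=\lambda X_2\omega^2e_0, & Q_2&=\lambda X_2\omega^2\kappa e_2,\nonumber\\
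\Sm&=\frac98\lambda X_2^2\omega^4\kappa'e_2^2, &
\Hm&=\frac38\lambda X_2^2\omega^4\left[e_0^2+3(\kappa+\sigma\kappa')e_2^2\right].
\label{eq:state}
\end{align}
At Newtonian order and low frequency, $\Sm=9\lambda X_2^2\omega^5/\omega_f^2$, as found in~\cite{Yu:25}.

Let $E$ and $J$ be the total energy and angular momentum of the binary, and let $\cG=E-\omega J$. On a circular orbit $-\cG$ is the value of the reduced (Fokker) Lagrangian, which is stationary in the orbital radii and the internal variables. It follows that $d\cG/d\omega=-J$. It also follows that the first-order change of $\cG$ at fixed $\omega$ is minus the perturbing Lagrangian, evaluated on the unperturbed orbit~\cite{Bini:12,Blanchet:13}. With $z=d\tau/dt$, Eq.~(\ref{eq:action}) then gives
\begin{equation}
\delta\cG=zW,\qquad \delta J=-\frac{d(zW)}{d\omega},\qquad \delta E=zW-\omega\frac{d(zW)}{d\omega}.
\label{eq:dG}
\end{equation}
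The tidal spin is included in $\delta J$ through the dependence of $W$ on $\sigma$.

\subsection{PN redshift, frame rotation, and tidal field}
\label{sec:pn}

Equation~(\ref{eq:dG}) holds for any source of the form~(\ref{eq:action}), so known binding energies determine $z$, $\sigma$, $e_0$, and $e_2$. A term $E_nx^n$ in $E$ corresponds to $E_nx^n/(1-2n/3)$ in $\cG$. The one term that this rule misses is $-\omega S_1$, from the spin's direct contribution to $J$. Applying $z=\partial\cG/\partial M_1$ and $z\sigma=-\partial\cG/\partial S_1$ to Eqs.~(\ref{eq:Epp}) and (\ref{eq:ES}) gives
\begin{align}
z&=1+\left(-\frac32+2X-\frac{X^2}{2}\right)x+\left(-\frac98+\frac X2+\frac{13}{12}X^2-\frac23X^3+\frac{5}{24}X^4\right)x^2,\\
\frac{\sigma}{\omega}&=1-\eta x-\eta\left(\frac32-\frac\eta3\right)x^2.
\label{eq:sigma}
\end{align}

A spin-induced quadrupole along $\vect\ell$ has $Q_{ij}=-C_{ES^2}S_1^2(\ell_i\ell_j-\delta_{ij}/3)/M_1$, which is a pure $Q_0$. We measure $Q_0$ by
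\begin{equation}
\alpha\equiv\frac{3Q_0x^2}{2M_1M^2},
\label{eq:alpha}
\end{equation}
so that $\alpha=C_{ES^2}S_1^2x^2/(M_1M)^2$ in that case. Then $\delta\cG=-M\eta x\alpha ze_0/2$, and Eq.~(\ref{eq:EQ}) fixes $e_0$. Equation~(\ref{eq:Wlin}) with $\kappa=1$, compared with Eq.~(\ref{eq:Ead}), fixes $e_0^2+3e_2^2$. The results are
\begin{align}
e_0&=1+\left(3-\frac X2+X^2\right)x+\left(9-\frac{47}{8}X+\frac{551}{84}X^2+\frac{X^4}{3}\right)x^2,\label{eq:e0}\\
e_2&=1+\left(1-\frac X2+X^2\right)x+\left(3+\frac{25}{8}X+\frac{53}{28}X^2+\frac{X^4}{3}\right)x^2.\label{eq:e2}
\end{align}
All four series have $\mathcal O(x^3)$ remainders. They are a convenient form of known invariants~\cite{Bini:12,Blanchet:13}.

\subsection{EOB Hamiltonian}
\label{sec:eob}

In the Hamiltonian of~\cite{Steinhoff:16,Yu:25}, the Newtonian interaction energy $H_{{\rm int},m}$ of each harmonic is multiplied by a PN factor. For circular orbits all such factors can be placed in the radial potential,
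\begin{equation}
A=1-2u+2\eta u^3+\frac{2}{\eta M}\sum_m z_{I,|m|}H_{{\rm int},m},\qquad u=M/r.
\end{equation}
Let $\Gamma=E/M$ on the unperturbed orbit. To the needed order, $\Gamma^2=1-\eta u+3\eta u^2/4$ and $x^3=u^3(1-3\eta u^2)/\Gamma^2$. Each tidal term changes the EOB Hamiltonian by $z_{I,|m|}H_{{\rm int},m}/(\Gamma\sqrt{1-3u})$. By Eq.~(\ref{eq:dG}) this change must equal $ze_{|m|}(x/u)^3H_{{\rm int},m}$. Therefore
\begin{align}
z_{I,0}&=1+2X_1u+\left(-\frac{15}{4}X_1+\frac{207}{28}X_1^2\right)u^2,\nonumber\\
z_{I,2}&=1-2X_2u+\left(-\frac{5}{12}X_1+\frac{151}{28}X_1^2\right)u^2.
\label{eq:zI}
\end{align}

The 1PN terms agree with~\cite{Steinhoff:16,Yu:25}. At 2PN order, the Hamiltonian used in~\cite{Yu:25} assigns $5X_1(33X_1-7)/28$ to both harmonics. This is the average of our coefficients with weights $1/4$ and $3/4$, so it is correct for $\kappa=1$. For other responses one should add $X_1(5-3X_1)u^2/6$ to the $|m|=2$ coupling, and $-3$ times this amount to the $m=0$ coupling. The same information is implicit in the PN Hamiltonian of~\cite{Mandal:23a}.

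\section{Dissipative GW radiation}
\label{sec:rad}

\subsection{Reduction to known sources}
\label{sec:reduction}

Let $O$ be a gauge-invariant quantity at fixed $\omega$, such as the flux or a mode amplitude. By Sec.~\ref{sec:action}, it depends on the tide only through four constants. To first order,
\begin{equation}
\delta O=\frac{\Hm}{M_1}O^{(M)}+\frac{\omega\Sm}{M_1}O^{(S)}+\alpha\,O^{(Q)}+Q_2\frac{\partial O}{\partial Q_2},
\label{eq:linear}
\end{equation}
and the coefficients are the same for every star. We may thus evaluate each on the simplest body for which it appears.

A constant $\Hm$ in Eq.~(\ref{eq:action}) is a shift of the mass. With $\Sm$ alone, Eq.~(\ref{eq:action}) is the action of a pole-dipole particle with aligned spin of conserved magnitude. Hence
\begin{equation}
O^{(M)}=M_1\frac{\partial O}{\partial M_1}\bigg|_{\omega,M_2},\qquad
O^{(S)}=\frac{M_1}{\omega}\frac{\partial O}{\partial S_1}\bigg|_{S_1=0},
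\end{equation}
where the derivatives act on the point-particle (pp) result. With $Q_0$ alone we have the coupling of a spin-induced quadrupole at fixed mass parameter. So $O^{(Q)}$ is read off from the term proportional to $C_{ES^2}S_1^2$, using Eq.~(\ref{eq:alpha}).

The last coefficient comes from the adiabatic tide. Its Lagrangian $\lambda\cE_{ij}\cE^{ij}/4$ results from Eq.~(\ref{eq:action}) when the internal variables are the $Q^{ij}$ themselves, with no kinetic term, $\Hm=Q^{ij}Q_{ij}/(4\lambda)$, and $\Sm=0$. Its state is Eq.~(\ref{eq:state}) with $\kappa\equiv1$. We write the adiabatic result as $\delta O=\epsilon\cA$, with $\epsilon=\lambda x^5/(X_1M^5)$.

Now insert Eq.~(\ref{eq:state}) into Eq.~(\ref{eq:linear}), noting that $\lambda\omega^4/M_1=\epsilon x$ and $\alpha=3\epsilon X_2e_0/2$. The terms without $\kappa$ sum to $\epsilon\cB$, and those with $\kappa'$ sum to $\epsilon\sigma\kappa'\cC$, where
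\begin{align}
\cB&=\frac32X_2e_0O^{(Q)}+\frac38X_2^2x\,e_0^2O^{(M)},\label{eq:B}\\
\cC&=\frac98X_2^2x\,e_2^2\left[O^{(M)}+\frac{\omega}{\sigma}O^{(S)}\right].\label{eq:C}
\end{align}
The remaining terms are proportional to $\kappa$. Setting $\kappa\equiv1$ shows that their coefficient is
\begin{equation}
\lambda X_2\omega^2e_2\frac{\partial O}{\partial Q_2}+\frac98\epsilon X_2^2x\,e_2^2O^{(M)}=\epsilon(\cA-\cB).
\label{eq:O2}
\end{equation}
This establishes Eq.~(\ref{eq:main}). No expansion in $\omega/\omega_f$ has been made. Equation~(\ref{eq:O2}) also determines $\partial O/\partial Q_2$, so Eqs.~(\ref{eq:legendre}) and (\ref{eq:linear}) give the radiation for any nonlinear $W$.

The mass and spin terms carry an explicit factor $x$. For the 2.5PN flux we therefore need them only to relative 1.5PN order, together with $\cA$ and $O^{(Q)}$ to 2.5PN order.

\subsection{Energy flux}
\label{sec:flux}

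We normalize the instantaneous (tail-free) amplitudes by $h_{lm}\propto M\eta x^{1+n_{lm}/2}\hat h_{lm}$. Through 2.5PN order, the tail multiplies $|h_{lm}|$ by $1+\pi m\omega E$, and the other odd-order corrections change only the phase of the mode~\cite{Blanchet:14}. The flux is then
\begin{equation}
\cF=\cF_N\sum_{l,\,m>0}w_{lm}x^{n_{lm}}\hat h_{lm}^2\,(1+2\pi m\omega E),\qquad \cF_N=\frac{32}{5}\eta^2x^5,
\label{eq:sumrule}
\end{equation}
with $w_{lm}$ and $n_{lm}$ listed in Table~\ref{tab:modes}. We use $f^{(M)}$, $f^{(S)}$, and $f^{(Q)}$ for the coefficients in Eq.~(\ref{eq:linear}) with $O=\cF$, divided by $\cF_N$.

At fixed $\omega$ and $M_2$,
\begin{equation}
\frac{\partial\ln(M^j\eta^kx^n)}{\partial\ln M_1}=k+\left(j-2k+\frac{2n}{3}\right)X.
\label{eq:dM}
\end{equation}
Applying this to the pp flux, Eq.~(\ref{eq:Fpp}), gives
\begin{equation}
f^{(M)}=2-\frac23X-\left[\frac{1247}{168}+\frac{35}{12}\eta(3-2X)\right]x+\pi\left(8+\frac43X\right)x^{3/2}.
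\end{equation}
The spin coefficient is Eq.~(\ref{eq:fS}). For the static quadrupole we write
\begin{equation}
f^{(Q)}=2\left[1+g_1x+4\pi x^{3/2}+g_2x^2+\pi g_{5/2}x^{5/2}\right],
\label{eq:fQ}
\end{equation}
where $g_1$ and $g_2$ are known from~\cite{Bohe:15,Cho:22} and are given in Eq.~(\ref{eq:g12}).

The coefficient $g_{5/2}$ lies beyond the order of~\cite{Cho:22}, but it follows from Eq.~(\ref{eq:sumrule}). The tail part of the flux is $4\pi\omega E$ times the instantaneous flux, plus a correction in which each mode has weight $m/2-1$. We need only $E/M=1-\eta x/2+\eta x\alpha/2$ and the leading odd-$m$ amplitudes of Eq.~(\ref{eq:hQ}). They give
\begin{equation}
g_{5/2}=4g_1-\eta+\frac{255}{64}D^2-\frac{19}{336}D=-\frac{1159}{192}-\frac{9433}{336}X+\frac{615}{16}X^2.
\label{eq:g52}
\end{equation}

Equations~(\ref{eq:B}) and (\ref{eq:C}) can now be multiplied out. The tidal flux $\delta\cF/\cF_N$ is Eq.~(\ref{eq:main}), with $\cA_F$ from Eq.~(\ref{eq:AF}) and
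\begin{align}
\cB_F=X_2\bigg[&3+\left(\frac{255}{112}-\frac{175}{16}X+\frac{155}{8}X^2\right)x+12\pi x^{3/2}\nonumber\\
&+\left(-\frac{223477}{12096}+\frac{31175}{1344}X+\frac{1999}{168}X^2-\frac{6005}{96}X^3+\frac{965}{16}X^4\right)x^2\nonumber\\
&+\pi\left(\frac{1337}{64}-\frac{10385}{112}X+\frac{2029}{16}X^2\right)x^{5/2}\bigg],\label{eq:BF}\\
\cC_F=X_2^2\bigg[&\left(\frac{27}{32}-\frac{39}{16}X\right)x+\left(-\frac{6789}{896}-\frac{519}{64}X+\frac{575}{32}X^2-\frac{313}{16}X^3\right)x^2\nonumber\\
&+\pi\left(\frac{51}{16}-\frac{39}{8}X\right)x^{5/2}\bigg].\label{eq:CF}
\end{align}
The remainders are $\mathcal O(x^3)$.

\subsection{GW modes}
\label{sec:modes}

The $(2,2)$ mode requires $\hat h_{22}^{(Q)}$ at 2PN order, which we extract from the flux. Linearizing the instantaneous part of Eq.~(\ref{eq:sumrule}) in $\alpha$ gives
\begin{equation}
1+g_1x+g_2x^2=\sum_{l,\,m>0}w_{lm}x^{n_{lm}}\hat h_{lm}^{\rm (pp)}\hat h_{lm}^{(Q)}+\mathcal O(x^3).
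\label{eq:sumQ}
\end{equation}
Table~\ref{tab:modes} and Appx.~\ref{appx:static} supply everything on the right except the $x^2$ coefficient of $\hat h_{22}^{(Q)}$. They reproduce $g_1$. At order $x^2$, the known terms sum to
\begin{equation}
\frac{-127850+542637X-675117X^2-137802X^3+234468X^4}{18144}.
\end{equation}
Subtracting this from $g_2$, we find
\begin{equation}
\hat h_{22}^{(Q)}=1+\frac{-43+89X-34X^2}{21}x+\frac{-1831-10119X+23172X^2-6734X^3+873X^4}{1512}x^2.
\label{eq:h22Q}
\end{equation}
Equation~(\ref{eq:dM}) applied to $M\eta x\hat h_{22}^{\rm (pp)}$ gives
\begin{equation}
\hat h_{22}^{(M)}=1-\frac X3+\frac{-321+223X-605X^2+275X^3}{126}x,
\end{equation}
and $\hat h_{22}^{(S)}$ is Eq.~(\ref{eq:h22S}). The tidal amplitude $\delta\hat h_{22}$ is therefore Eq.~(\ref{eq:main}), with $\cA_{22}$ from Eq.~(\ref{eq:A22}) and
\begin{align}
\cB_{22}&=X_2\left[\frac32+\frac{101+286X-45X^2}{56}x+\frac{1897+9489X^2+1202X^3-822X^4}{504}x^2\right],\label{eq:B22}\\
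\cC_{22}&=X_2^2\left[\frac{3-9X}{8}x+\frac{-243-429X-699X^2+371X^3}{112}x^2\right].\label{eq:C22}
\end{align}
The modulus through 2.5PN order is $(\hat h_{22}^{\rm (pp)}+\delta\hat h_{22})(1+2\pi\omega E)$, where $E$ includes $\delta E$ from Eq.~(\ref{eq:dG}).

For the other five modes, $\cB$ and $\cC$ follow in the same way from Table~\ref{tab:modes} and Eq.~(\ref{eq:hQ}), to the order at which they enter the 2.5PN flux. The corresponding $\cA$ are the adiabatic amplitudes of~\cite{Dones:24}.

For the current-type modes $\hat h_{lm}^{(S)}\propto1/x$, so the tidal spin contributes at the same order as the quadrupole. In particular,
\begin{equation}
\cC_{21}=\frac{27}{16}X_2^2+\mathcal O(x).
\end{equation}
This term is absent from the $(2,1)$ mode of~\cite{Yu:25}. For unequal masses it enters the flux already at 1PN order.

\section{Results}
\label{sec:results}

\subsection{Waveform phase}
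\label{sec:phase}

In the stationary phase approximation, the Fourier phase obeys $d^2\psi/d\omega^2=-2(dE/d\omega)/\cF$, with $\omega=\pi f$. Its tidal part satisfies
\begin{equation}
\frac{d^2\delta\psi}{d\omega^2}=-\frac{2}{\cF_{\rm pp}}\left[\frac{d\,\delta E}{d\omega}-\frac{dE_{\rm pp}}{d\omega}\frac{\delta\cF}{\cF_{\rm pp}}\right].
\label{eq:spa}
\end{equation}
With Eqs.~(\ref{eq:main}) and (\ref{eq:dG}), this reduces the 2.5PN tidal phase to quadratures for any $\kappa$. A relative correction $R_nx^n$ to the Newtonian value of $(dE/d\omega)/\cF$ contributes
\begin{equation}
\delta\psi=\frac{3}{128\eta}\frac{40R_n}{(2n-5)(2n-8)}x^{n-5/2}.
\label{eq:weights}
\end{equation}

Consider first the leading FF correction, $Q_{ij}=-\lambda\cE_{ij}+\lambda_{\rm dyn}\ddot\cE_{ij}$, where the dots are proper-time derivatives in the nonrotating frame. It corresponds to $\kappa=1+4\sigma^2\lambda_{\rm dyn}/\lambda$, and $\lambda_{\rm dyn}=\lambda/\omega_f^2$ for a single mode. The terms proportional to $\lambda_{\rm dyn}$ involve $(\sigma/\omega)^2ze_2^2$ in the free energy and $(\sigma/\omega)^2(\cA_F-\cB_F+2\cC_F)$ in the flux. Expanded, they are
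\begin{align}
\delta\cG&=-\frac92\lambda_{\rm dyn}X_2^2\omega^6\bigg[1+\left(\frac12-X+\frac72X^2\right)x\nonumber\\
&\qquad+\left(\frac{23}{8}+\frac{29}{4}X+\frac{67}{14}X^2-\frac32X^3+\frac{133}{24}X^4\right)x^2\bigg],\\
\frac{\delta\cF}{\cF_N}&=\frac{4\lambda_{\rm dyn}x^8}{X_1M^7}\bigg[(15-9X)(1+4\pi x^{3/2})+\left(-\frac{1441}{56}-\frac{626}{7}X+\frac{1519}{8}X^2-81X^3\right)x\nonumber\\
&\qquad+\left(-\frac{396863}{2016}+\frac{2481}{4}X-\frac{30053}{112}X^2-\frac{17629}{21}X^3+\frac{34049}{32}X^4-\frac{5777}{16}X^5\right)x^2\nonumber\\
&\qquad+\pi\left(-\frac{8495}{448}-\frac{308429}{448}X+\frac{32045}{28}X^2-\frac{7395}{16}X^3\right)x^{5/2}\bigg].
\end{align}
Equations~(\ref{eq:spa}) and (\ref{eq:weights}) then give
\begin{align}
\delta\psi_{\rm dyn}&=\frac{3\lambda_{\rm dyn}x^{11/2}}{128\eta X_1M^7}\bigg[-\frac{15}{11}(155-147X)+\frac{-225177+147589X-16576X^2+81060X^3}{364}x\nonumber\\
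&\qquad+\frac{240\pi}{77}(155-147X)x^{3/2}\nonumber\\
&\qquad+\left(-\frac{3631265675}{1524096}+\frac{608378665}{508032}X-\frac{12223}{14}X^2+\frac{4697225}{3024}X^3+\frac{6131}{24}X^4+\frac{851}{8}X^5\right)x^2\nonumber\\
&\qquad+\frac{5\pi}{5824}\left(2038557-2652881X+2621336X^2-1873620X^3\right)x^{5/2}\bigg].
\label{eq:psidyn}
\end{align}
The first term is the known 8PN result~\cite{Schmidt:19,Apostolidis:26}. The others are the 9PN, 9.5PN, 10PN, and 10.5PN terms. We have treated $\lambda_{\rm dyn}$ as a constant. Its logarithmic running~\cite{Mandal:23b,Apostolidis:26} is not proportional to $\lambda_{\rm dyn}$ at leading order and is a separate contribution.

Next consider the leading nonlinear response~\cite{Pitre:25,Pani:25},
\begin{equation}
W=\lambda_{\rm nl}\,\cE_{ij}\cE_{jk}\cE_{ki}=-\frac34\lambda_{\rm nl}X_2^3\omega^6e_0(9e_2^2-e_0^2).
\end{equation}
Equation~(\ref{eq:legendre}) gives $Q_0=3\lambda_{\rm nl}X_2^2\omega^4(3e_2^2-e_0^2)$, $Q_2=6\lambda_{\rm nl}X_2^2\omega^4e_0e_2$, $\Hm=-2W$, and $\Sm=0$. From Eqs.~(\ref{eq:linear}) and (\ref{eq:O2}),
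\begin{equation}
\delta O=\frac{6\lambda_{\rm nl}X_2x^8}{X_1M^7}\left[e_0(\cA-\cB)+\frac34X_2(3e_2^2-e_0^2)O^{(Q)}+\frac18X_2^2x\,e_0(9e_2^2-2e_0^2)O^{(M)}\right].
\label{eq:nl}
\end{equation}
Together with $\delta\cG=zW$, this fixes the phase through 10.5PN order at any mass ratio. The leading term is
\begin{equation}
\delta\psi_{\rm nl}^{\rm (8PN)}=-\frac{3\lambda_{\rm nl}X_2x^{11/2}}{128\eta X_1M^7}\,\frac{180}{11}(18-17X),
\end{equation}
in agreement with~\cite{Pani:25,Valletta:26}.

For equal masses the two series are
\begin{align}
\delta\psi_{\rm dyn}/\delta\psi_{\rm dyn}^{\rm (8PN)}&\simeq1+3.594x-7.181x^{3/2}+16.09x^2-27.50x^{5/2},\\
\delta\psi_{\rm nl}/\delta\psi_{\rm nl}^{\rm (8PN)}&\simeq1+6.031x-7.181x^{3/2}+30.69x^2-46.65x^{5/2}.
\end{align}
At $x=0.12$, or about $1\,{\rm kHz}$ for $M=2.7\,M_\odot$, these ratios are 1.23 and 1.64. The terms alternate in sign and decrease slowly, so those beyond 1PN are comparable to the 1PN term. The flux of the rotating tide at equal masses is
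\begin{equation}
\cA_F-\cB_F\simeq10.5\left[1-2.635x+12.57x^{3/2}-0.560x^2-34.18x^{5/2}\right].
\end{equation}
At the same frequency the bracket is 0.68 at 1PN order and 1.03 at 2.5PN order. Most of the change is the tail, part of which an EOB model already captures through its resummed pp mode.

\subsection{Limiting cases}
\label{sec:checks}

\emph{The 1PN mode.} The amplitudes $\kappa_{2m}$ of~\cite{Yu:25} are normalized by $M_2/r^3$, with $r$ the harmonic separation. Since $M/r^3=\omega^2[1+(3-\eta)x]$, Eq.~(\ref{eq:h22Q}) predicts that $\epsilon\kappa_{20}$ appears in $\delta\hat h_{22}$ with the coefficient
\begin{equation}
\frac32X_2\left[1+\frac{75-42X_2-13X_2^2}{21}x\right].
\end{equation}
The coefficients of $\Hm/M_1$ and $\omega\Sm/M_1$ are $(2+X_2)/3$ and $-2(2-X_2)/3$. All three agree with the direct calculation in~\cite{Yu:25}. For a real response the $|m|=2$ coefficient then agrees as well, because both results have the same adiabatic limit.

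\emph{A light star, $X_1\to0$.} Spread a test mass over circular Schwarzschild geodesics of equal radius $r$ and small inclination $\iota$, with uniformly distributed nodes. Choose the phases so that the particles oscillate vertically about one equatorial point. Averaging over the nodes multiplies each GW mode by the Wigner function $d^l_{mm}(\iota)\simeq1-[l(l+1)-m^2]\iota^2/4$. The cloud has mean square height $r^2\iota^2/2$, so $\alpha=-\iota^2/2$, while $\Sm=Q_2=0$. Its kinetic energy is $\Hm=M_1r^2\iota^2\cE_{\ell\ell}/4$, with $r^2\cE_{\ell\ell}=x/(1-3x)$. Equation~(\ref{eq:linear}) therefore requires, at every PN order,
\begin{equation}
\hat h_{lm}^{(Q)}\Big|_{X=0}=\frac12\left[l(l+1)-m^2+\frac{x}{1-3x}\right]\hat h_{lm}^{\rm (pp)}.
\end{equation}
For the $(2,2)$ mode this is $1-43x/21-1831x^2/1512$, as in Eq.~(\ref{eq:h22Q}). It also reproduces the $X=0$ values of Eqs.~(\ref{eq:g52}) and (\ref{eq:hQ}).

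\emph{A light companion, $X_1\to1$.} The star is now at rest, and its quadrupole adds $3\epsilon\kappa e_2$ to $\hat h_{22}$. The flux must therefore have
\begin{equation}
\cA_F-\cB_F=6e_2\hat h_{22}^{\rm (pp)}(1+4\pi x^{3/2})=\left(6-\frac{44}{7}x+\frac{167}{9}x^2\right)(1+4\pi x^{3/2}).
\end{equation}
This agrees with Eqs.~(\ref{eq:BF}) and (\ref{eq:AF}). It tests the separation of the two harmonics at 2PN order, since $e_2$ was obtained from binding energies alone.

\emph{First order in the mass ratio.} Let $y=(M_2\omega)^{2/3}$. By Eqs.~(\ref{eq:e0}) and (\ref{eq:e2}), the coefficients of $M_1/M_2$ in $M_2^2\cE_{nn}$ and $M_2^2\cE_{\ell\ell}$ are $2y^3+2y^4-19y^5/4$ and $-y^3-3y^4/2-23y^5/8$. These are the self-force values~\cite{Dolan:15,Bini:14}.

\subsection{Deviation from the equilibrium approximation}
\label{sec:validity}

In a decaying orbit the bulge lags behind the companion, and the resulting torque changes $\Sm$ and $\Hm$~\cite{Yu:25}. This transfer is contained in Eq.~(\ref{eq:spa}), because $E(\omega)$ includes the energy and spin of the tide.

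The lag does not otherwise affect $E(\omega)$ or $\cF(\omega)$ at our order. Both the lag and $\dot r$ are odd under $(t,\phi)\to(-t,-\phi)$, while $E$ and the instantaneous flux are even, so neither has a linear correction. A linear term can arise through the tail, which carries a further factor $M\omega$. At fixed $\omega/\omega_f$ away from resonance the lag is $\mathcal O(x^{5/2})$, so this term is of relative order $x^4$.

Close to a resonance with detuning $\Delta$, the lag grows as $\dot\omega/\Delta^2$~\cite{Yu:25}. Our radiation formulas require $\Delta^2\gg\dot\omega$ and a small tidal perturbation of the orbit. They do not describe the crossing itself or the free oscillation that it leaves behind. Inside that window one can still evaluate Eq.~(\ref{eq:linear}) on regularized mode amplitudes, as is done at 1PN order in~\cite{Yu:25}, but we claim no PN accuracy for that prescription.

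An aligned background spin of dimensionless size $\chi$ changes the function $\kappa(\sigma)$, mainly by moving its pole~\cite{Steinhoff:21}. This effect is covered by Eq.~(\ref{eq:main}), since Sec.~\ref{sec:free} needs only axisymmetry of the star. The background spin also corrects $\sigma$ and the functions $\cA_F$, $\cB_F$, and $\cC_F$. These cross terms begin at relative order $\chi x^{3/2}$ and are not included here.

\section{Conclusion and discussion}
\label{sec:concl}

We have extended the radiation from the equilibrium tide, with its full frequency dependence and its tidal spin, from 1PN to 2.5PN order. The general result is Eq.~(\ref{eq:main}). The flux is given by Eqs.~(\ref{eq:BF}) and (\ref{eq:CF}), and the $(2,2)$ amplitude by Eqs.~(\ref{eq:B22}) and (\ref{eq:C22}). Equations~(\ref{eq:psidyn}) and (\ref{eq:nl}) carry the dynamical and quadratic Love number terms to 10.5PN order in the phase.

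A model that contains the adiabatic modes, such as~\cite{Haberland:25}, obtains their FF version through the replacement $\cA\to\cA+(\kappa-1)(\cA-\cB)+\sigma\kappa'\cC$. A model that evolves the stellar modes, such as~\cite{Yu:25}, can use Eq.~(\ref{eq:linear}) together with the couplings in Eq.~(\ref{eq:zI}). We have not implemented either option or compared with numerical relativity.

The 2PN coefficients in Appx.~\ref{appx:input} are quoted and not rederived, and the checks of Sec.~\ref{sec:checks} test them only in limits. The functions $\cB$ and $\cC$ do not depend on the adiabatic flux or modes, so any revision of those enters Eq.~(\ref{eq:main}) only through $\cA$.

Three extensions remain open. The first is the radiation during resonance crossing. The second is the set of terms quadratic in the tidal quadrupole, which scale as $\lambda^2$ and enter the phase at 10PN order. The third is the coupling to background spin. There the argument of Sec.~\ref{sec:reduction} suggests that adiabatic spin-tidal and cubic-in-spin results will supply the necessary input.

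\appendix

\section{Published results for circular orbits}
\label{appx:input}

We state the results used in the text, specialized to body 1 and rewritten in terms of $X=X_1$. The pp and spin-orbit energies are~\cite{Blanchet:14}
\begin{align}
E_{\rm pp}&=M-\frac{M\eta x}{2}\left[1-\left(\frac34+\frac{\eta}{12}\right)x-\left(\frac{27}{8}-\frac{19}{8}\eta+\frac{\eta^2}{24}\right)x^2\right],\label{eq:Epp}\\
E_S&=-\omega S_1\left[\left(X_2+\frac\eta3\right)x+\left(\frac32X_2+\frac52\eta-\frac53\eta X_2-\frac{\eta^2}{18}\right)x^2\right].\label{eq:ES}
\end{align}
The energies of a spin-induced quadrupole~\cite{Cho:22} and of an adiabatic tide~\cite{Bini:12,Henry:20} are
\begin{align}
E_Q&=\frac{M\eta x\alpha}{2}\left[1+\left(\frac52+\frac52X+\frac56X^2\right)x+\left(\frac{63}{8}+\frac{77}{24}X+\frac{17}{2}X^2+\frac{133}{36}X^3+\frac{7}{72}X^4\right)x^2\right],\label{eq:EQ}\\
E_{\rm ad}&=\frac{\lambda X_2^2x^6}{M^4}\left[\frac92+\frac{11}{4}(3+2X+3X^2)x+\frac{13}{4}\left(\frac{51}{4}+\frac{33}{2}X+\frac{166}{21}X^2+\frac{17}{3}X^3+\frac74X^4\right)x^2\right].\label{eq:Ead}
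\end{align}

The pp and spin-orbit fluxes are~\cite{Blanchet:14}
\begin{align}
\frac{\cF_{\rm pp}}{\cF_N}&=1-\left(\frac{1247}{336}+\frac{35}{12}\eta\right)x+4\pi x^{3/2}+\left(-\frac{44711}{9072}+\frac{9271}{504}\eta+\frac{65}{18}\eta^2\right)x^2-\pi\left(\frac{8191}{672}+\frac{583}{24}\eta\right)x^{5/2},\label{eq:Fpp}\\
f^{(S)}&=-\frac54-\frac32X+\left(-\frac{13}{16}+\frac{63}{8}X-\frac{73}{36}X^2-\frac{157}{18}X^3\right)x-\pi\left(\frac{31}{6}+\frac{17}{3}X\right)x^{3/2}.\label{eq:fS}
\end{align}
The terms proportional to $C_{ES^2}S_1^2$ in the flux of~\cite{Cho:22} have the form~(\ref{eq:fQ}) through $x^2$, with
\begin{equation}
g_1=-\frac{279}{112}-\frac{45}{16}X+\frac{43}{8}X^2,\qquad
g_2=-\frac{74911}{9072}+\frac{46801}{2016}X-\frac{44117}{2016}X^2-\frac{1735}{144}X^3+\frac{27}{2}X^4.
\label{eq:g12}
\end{equation}

The adiabatic flux and instantaneous $(2,2)$ amplitude are those of~\cite{Henry:20}, as corrected in~\cite{Mandal:24,Dones:24},
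\begin{align}
\cA_F&=(18-12X)(1+4\pi x^{3/2})+\frac{-704-1803X+4501X^2-2170X^3}{28}x\nonumber\\
&\quad+\left(-\frac{302669}{1512}+\frac{1939495}{3024}X-\frac{55691}{112}X^2-\frac{49073}{168}X^3+\frac{14591}{24}X^4-\frac{965}{4}X^5\right)x^2\nonumber\\
&\quad+\pi\left(-\frac{249}{56}-\frac{4617}{7}X+\frac{9169}{8}X^2-\frac{2029}{4}X^3\right)x^{5/2},\label{eq:AF}\\
\cA_{22}&=9-6X+\frac{-202+560X-340X^2+45X^3}{14}x\nonumber\\
&\quad+\frac{-1735+577X+15036X^2-8198X^3-2567X^4+1096X^5}{168}x^2.\label{eq:A22}
\end{align}

The pp and spin-orbit amplitudes~\cite{Blanchet:14,Henry:22} are
\begin{align}
\hat h_{22}^{\rm (pp)}&=1+\frac{-107+55\eta}{42}x+\frac{-2173-7483\eta+2047\eta^2}{1512}x^2,\label{eq:h22pp}\\
\hat h_{22}^{(S)}&=-\frac23(1+X)+\frac{-3-137X-152X^2+132X^3}{63}x,\label{eq:h22S}
\end{align}
together with those in Table~\ref{tab:modes}.

\begin{table}[h]
\caption{Weights in Eq.~(\ref{eq:sumrule}), and the pp and spin-orbit amplitudes to the order needed. A dash marks a term that does not contribute to the 2.5PN tidal flux.}
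\label{tab:modes}
\begin{ruledtabular}
\begin{tabular}{ccccc}
$(l,m)$ & $w_{lm}$ & $n_{lm}$ & $\hat h_{lm}^{\rm (pp)}$ & $\hat h_{lm}^{(S)}$\\ \hline
$(2,2)$ & $1$ & 0 & Eq.~(\ref{eq:h22pp}) & Eq.~(\ref{eq:h22S})\\
$(2,1)$ & $1/36$ & 1 & $D[1+(-17+20\eta)x/28]$ & $3/(2x)+(-79+53X+33X^2)/14$\\
$(3,3)$ & $1215/896$ & 1 & $D[1+(-4+2\eta)x]$ & $(-3+2X+5X^2)/2$\\
$(3,1)$ & $1/8064$ & 1 & $D[1-(8+2\eta)x/3]$ & $(5-14X+13X^2)/2$\\
$(3,2)$ & $5/63$ & 2 & $1-3\eta$ & $2X_2/x$\\
$(4,4)$ & $1280/567$ & 2 & $1-3\eta$ & --\\
$(4,2)$ & $5/3969$ & 2 & $1-3\eta$ & --
\end{tabular}
\end{ruledtabular}
\end{table}

\section{GW modes of a static quadrupole}
\label{appx:static}

The amplitudes used in Eq.~(\ref{eq:sumQ}) belong to the spin-induced terms computed in~\cite{Henry:22}. We give a short derivation in our normalization, setting $M=1$.

By Sec.~\ref{sec:action} we may use any body with the right moments. Split $M_1$ into two halves at proper heights $\pm\zeta_p$ from the orbital plane, held apart by a massless rod, and drop their mutual gravity. To order $\zeta_p^2$ this body has $\Hm=\Sm=Q_2=0$ and $\alpha=-\zeta_p^2x^2$. In harmonic coordinates the height satisfies $\zeta^2=\zeta_p^2(1-2X_2/r)$, and the rod carries the integrated stress $\eta\zeta^2/r^3$.

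Let the signed radial positions be $y_1=X_2r+c$ and $y_2=-X_1r+c$. Define $v_A=\omega y_A$, $\zeta_1=\zeta$, $\zeta_2=0$, and $R^2=r^2+\zeta^2$. The 1PN Lagrangian is
\begin{equation}
L=\sum_AX_A\left(\frac{v_A^2}{2}+\frac{v_A^4}{8}\right)+\frac\eta R\left[1+\frac32(v_1^2+v_2^2)-\frac72v_1v_2\right]-\frac{\eta}{2R^2}.
\end{equation}
At fixed $\omega$ and $\zeta_p$ it is stationary for
\begin{equation}
r=\frac1x\left[1+\frac{\eta-3}{3}x\right]\left\{1+\frac\alpha2\left[1+\frac23(4X_1+\eta)x\right]\right\},\qquad c=-\frac12\eta D\alpha.
\label{eq:orbit}
\end{equation}

We contract the 1PN mass moments~\cite{Blanchet:14} with a solid harmonic. In the meridional plane of the bodies this harmonic is $P_{lm}=y^l-p\,\zeta^2y^{l-2}$, with $p=0$ for $m=l$, $p=4$ for $(3,1)$, and $p=6$ for $(4,2)$. Each time derivative gives a factor $im\omega$, and the moment becomes
\begin{equation}
\frac{\eta\hat h_{lm}}{x^l}=\sum_AP_{lm}(y_A,\zeta_A)\left[\tilde M_A-\frac{m^2(l+9)}{2(l+1)(2l+3)}\omega^2X_A(y_A^2+\zeta_A^2)\right].
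\label{eq:mass}
\end{equation}
Here $\tilde M_A=X_A(1+3v_A^2/2-X_B/R)+\eta\zeta_A^2/r^3$, and $B$ labels the other body.

For the current quadrupole let $\vect V=\nabla P\times\vect x$, with $P=x^3(x^1+ix^2)$ in Cartesian components, and let $V_{ij}=x^jV_i-|\vect x|^2\partial_jV_i/5$. The 1PN moment is~\cite{Blanchet:95}
\begin{align}
\mathcal J={\rm FP}\!\int\! d^3x\,\bigg\{&V_i\left[(1+2U)T^{0i}-2T^{00}U_i\right]+\frac{|\vect x|^2V_i}{14}\partial_t^2T^{0i}\nonumber\\
&-\frac{5}{28}V_{ij}\,\partial_t\left[T^{ij}+\frac{\partial_iU\partial_jU}{4\pi}\right]+\frac{V_i}{\pi}\left[\partial_kU\partial_iU_k+\frac34\partial_tU\partial_iU\right]\bigg\},
\label{eq:Jdef}
\end{align}
where $U$ and $U_i$ are the Poisson potentials of $T^{00}$ and $T^{0i}$, and FP denotes the finite part. The field integrals follow by differentiating, with respect to the source points $\vect y_1$ and $\vect y_2$, the identity~\cite{Blanchet:95}
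\begin{equation}
{\rm FP}\!\int\! d^3x\,\frac{K(\vect x)}{|\vect x-\vect y_1||\vect x-\vect y_2|}=-2\pi R\int_0^1ds\,K\big(s\vect y_1+(1-s)\vect y_2\big),
\end{equation}
valid for any harmonic polynomial $K$. The four terms of Eq.~(\ref{eq:Jdef}) give, in order,
\begin{align}
\frac{\eta\hat h_{21}}{x^3}=\frac{\mathcal J}{\omega}
&=\sum_AX_A(y_A^2-\zeta_A^2)\left[y_A\left(1+\frac{v_A^2}{2}\right)+\frac{X_B}{R}(y_A-2y_B)\right]-\frac{\omega^2}{14}\sum_AX_Ay_A^5\nonumber\\
&\quad+\left[-\frac{\omega^2}{28}\sum_AX_Ay_A^5+\frac{\eta X_1^2\zeta^2}{8}\right]\nonumber\\
&\quad+\frac\eta R\left[(y_1+y_2)\left(y_1^2+y_2^2-\frac32y_1y_2\right)-\zeta^2\left(y_1-\frac34y_2\right)\right].
\label{eq:current}
\end{align}
The current octupole is needed only at Newtonian order, where $\eta\hat h_{32}/x^4=\sum_AX_Ay_A^2(y_A^2-2\zeta_A^2)$.

We now insert Eq.~(\ref{eq:orbit}). At $\alpha=0$ these formulas return the pp amplitudes of Table~\ref{tab:modes}, with $\hat h_{22}$ to 1PN order. The terms linear in $\alpha$ give the first two terms of Eq.~(\ref{eq:h22Q}) and
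\begin{align}
\hat h_{21}^{(Q)}&=\frac32D+1+\left(-\frac{57}{56}+\frac{145}{21}X-\frac{1229}{168}X^2-\frac37X^3\right)x,\nonumber\\
\hat h_{33}^{(Q)}&=\frac32D+\left(-\frac{11}{2}+\frac{37}{2}X-17X^2+6X^3\right)x,\nonumber\\
\hat h_{31}^{(Q)}&=\frac32D+4+\left(-\frac{85}{6}+\frac{21}{2}X+\frac{17}{3}X^2-\frac{22}{3}X^3\right)x,\nonumber\\
\hat h_{44}^{(Q)}&=2(1-3\eta),\qquad \hat h_{32}^{(Q)}=2(1-3\eta)+2X_2,\qquad \hat h_{42}^{(Q)}=2(1-3\eta)+6X_2.
\label{eq:hQ}
\end{align}

\end{document}
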